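\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\bP{{\mathbb P}}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\E{{\mathcal E}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\e{{\varepsilon}}
\def\L{{\Lambda}}
\def\ta{{\widetilde\alpha}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\newcommand{\gequ}{\geqslant}
\newcommand{\lequ}{\leqslant}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Singularities of Isotropic Quot Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic or orthogonal vector bundle on a curve, and let
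$IQ$ be the Quot scheme of flags of isotropic subsheaves of $V$. Near
any point whose saturation is unobstructed, we describe $IQ$ by a single
matrix equation. Outside the maximal orthogonal cases, we deduce that
$IQ$ is a local complete intersection there, find its singular points,
and compute their minimal exponents exactly. In genus zero this covers
the entire Quot compactification of the space of rational curves on an
isotropic flag variety. For example, the Lagrangian Quot scheme is
locally factorial, and its singularities are $1$-rational and
$2$-Du~Bois, but not $2$-rational.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
Quantum Schubert calculus in type $A$ was first developed on
Grothendieck's Quot scheme and its flag analogues, which are smooth
projective compactifications of the spaces of maps from $\bP^1$ to flag
varieties (see \cite{Be}, \cite{CF}). For complete flags these are
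Laumon's spaces, and they give small resolutions of Drinfeld's spaces of
quasi-maps \cite{Ku}.

The corresponding schemes for the other classical groups are singular.
Kresch and Tamvakis \cite{KT} used the Lagrangian Quot scheme $LQ_d$ to
prove their quantum Giambelli formula, and arranged their argument so as
to avoid intersection products on it. In higher genus, irreducibility of
Lagrangian Quot schemes of large degree is proved in \cite{CCH}, and
virtual classes are constructed in \cite{Si}. For Drinfeld's
compactifications one knows the intersection cohomology \cite{BFGM}, and
there are results on normality and rational singularities of spaces of
quasi-maps \cite{BF}, \cite{Ka}. The purpose of this article is to
determine the local structure of the isotropic Quot schemes themselves,
with the scheme structure given by their moduli problem.

Let $C$ be a smooth projective complex curve, and $V$ a vector bundle of
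rank $N$ on $C$ with a nondegenerate bilinear form, valued in a line
bundle $\cM$, such that $\la v,u\ra=\e\la u,v\ra$. Thus $\e=-1$ in the
symplectic case and $\e=1$ in the orthogonal case. Fix integers
$0<k_1<\cdots<k_s=k\lequ N/2$ and $d_1,\ldots,d_s$, and set
\[
m=N-2k.
\]
The {\em isotropic Quot scheme} $IQ$ parametrizes flags of subsheaves
$E_1\subset\cdots\subset E_s\subset V$, where $E_i$ has rank $k_i$ and
degree $-d_i$, and the form vanishes on $E_s$. When $V$ is symplectic,
$s=1$ and $m=0$, we write $LQ_d(V)$ for it. The scheme $LQ_d$ of
\cite{KT} is the case of a trivial bundle on $\bP^1$.

Given a point $E_\bullet$ of $IQ$, let $\ov{E}_i$ be the saturation of
$E_i$ in $V$. The torsion sheaf $T=\ov{E}_s/E_s$ is the {\em defect} of
$E_\bullet$. Let $\g$ be the bundle of skew-adjoint endomorphisms of $V$,
and $\p\subset\g$ the subbundle which preserves $\ov{E}_\bullet$. We call
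$E_\bullet$ {\em free} if $H^1(C,\g/\p)=0$. For a trivial bundle on
$\bP^1$, every point is free.

Choose an invertible $m\times m$ matrix $J$ with $J^t=\e J$. For
$\ell\gequ 0$, let $Z_\ell$ be the affine scheme of triples $(A,B,y)$,
where $A$ and $B$ are $\ell\times\ell$ matrices with $B^t=-\e B$, and $y$
is an $m\times\ell$ matrix, such that
\begin{equation}
\label{maineq}
A^tB-BA=y^tJy.
\end{equation}
Two pointed schemes are {\em smoothly equivalent} if their completed
local rings become isomorphic after power series variables are adjoined
to each.

\begin{thm}
\label{modelthm}
Let $E_\bullet$ be a free point of $IQ$ whose defect $T$ has length
$\ell$. Then $(IQ,E_\bullet)$ is smoothly equivalent to
$(Z_\ell,(A_0,0,0))$. Here $A_0$ has one eigenvalue for each point $x$
in the support of $T$, and its Jordan blocks for this eigenvalue have the
same sizes as the cyclic summands of $T_x$.
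\end{thm}

The singularities of a local complete intersection $Y$, of codimension
$r$ in a smooth variety, are measured by the {\em minimal exponent}
$\ta_p(Y)$ of \cite{CDMO}. The difference
\[
\kappa_p(Y)=\ta_p(Y)-r
\]
does not depend on the embedding, and is infinite at smooth points. For
an integer $j\gequ 0$, the singularity at $p$ is $j$-Du~Bois if and only
if $\kappa_p(Y)\gequ j$, and $j$-rational if and only if $\kappa_p(Y)>j$
(see \cite{CDMO}, \cite{CDM}). The case $j=0$ gives Du~Bois and rational
singularities in the usual sense.

\begin{thm}
\label{singthm}
Let $IQ^\circ\subset IQ$ be the set of free points.

\smallskip
\noindent
{\em a)} Suppose $V$ is symplectic. Along $IQ^\circ$, the scheme $IQ$ is
a locally factorial local complete intersection, whose singular locus has
codimension at least $2m+5$. A free point is singular if and only if
$E_s\to V$ drops rank by two or more at some point of $C$. At each such
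point, $\kappa=m+2$.

\smallskip
\noindent
{\em b)} Suppose $V$ is orthogonal and $m\gequ 2$. Along $IQ^\circ$, the
scheme $IQ$ is a reduced local complete intersection, whose singular
locus has codimension at least $m-1$. A free point is singular if and
only if its defect is nonzero. At each such point, $\kappa=m/2-1$.
\end{thm}

In particular, $LQ_d$ is singular exactly when $k\gequ 2$ and $d\gequ 2$.
Since it is locally factorial, it then has no small resolution. We deduce
two global statements, the first of which concerns rational curves.

\begin{cor}
\label{genuszero}
Let $V$ be a trivial bundle on $\bP^1$ which is either symplectic, or
orthogonal with $m\gequ 3$, and let all $d_i\gequ 0$. Then $IQ$ is an
irreducible normal local complete intersection with rational
singularities. The space of maps from $\bP^1$ to the isotropic flag
variety is dense in it.
\end{cor}

The bound on $m$ is sharp (\S \ref{ratcurves}). It follows from Corollary
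\ref{genuszero} that the Euler characteristics on graph spaces which are
used in quantum $K$-theory \cite{GL} are computed exactly by a Koszul
complex on a smooth type $A$ Quot scheme (\S \ref{qk}). The second
statement holds on any curve, and includes the points which are not free.

\begin{cor}
\label{anygenus}
Let $V$ be a symplectic bundle on $C$. For all sufficiently large $d$,
the scheme $LQ_d(V)$ is a locally factorial local complete intersection
of the expected dimension, and is smooth in codimension four.
\end{cor}

To prove Theorem \ref{modelthm}, we write an isotropic lattice as the
graph of a meromorphic map, and extract $B$ and $y$ from its residues.
The use of matrices to encode polar parts goes back to realization theory
and the ADHM construction. Related descriptions were given by Finkelberg
and Rybnikov \cite{FR} for Zastava spaces of type $C$, where the bilinear
form is nondegenerate, and by Scalise \cite{Sc} for symplectic sheaves on
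the plane, where it is allowed to degenerate, as it is here. The passage
to a finite-dimensional model is in the spirit of the
Grinberg--Kazhdan--Drinfeld theorem \cite{D}. For Theorem \ref{singthm},
we pair equation (\ref{maineq}) with a matrix of multipliers. The
resulting cubic splits locally into a quadratic form and a smaller cubic
of the same kind, which permits an induction on $\ell$.

Our results concern the geometry of the moduli spaces only. They fall
short of the main enumerative goal of the subject, a counting rule for
all quantum structure constants. Such rules were recently found for the
classical constants in type $A$ by Lam \cite{L} and by Hodges and Yin
\cite{HY}; we do not obtain their analogues for isotropic flag varieties
or in positive degree.

The plan of the article is the following. Section \ref{matrix} treats the
schemes $Z_\ell$. In Section \ref{lattices} we classify isotropic
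lattices by their residues. Theorems \ref{modelthm} and \ref{singthm} are
proved in Section \ref{isoquot}, and Section \ref{global} contains the
global applications.

\section{The matrix equation}
\label{matrix}

\subsection{Basic definitions and properties}
\label{bdefs}
Let $P_\ell$ be the affine space of all triples $(A,B,y)$ with
$B^t=-\e B$. The matrix
\[
F=A^tB-BA-y^tJy
\]
satisfies $F^t=\e F$. Hence $Z_\ell$ is defined in $P_\ell$ by
$r_\ell=\ell(\ell+\e)/2$ equations, and its expected dimension is
\[
\delta_\ell=\dim P_\ell-r_\ell=\ell^2+\ell(m-\e).
\]
For a variable matrix $D$ with $D^t=\e D$, set
\begin{equation}
\label{cubic}
h_\ell=-\tr(DF)=2\tr(DBA)+\tr(Dy^tJy).
\end{equation}
The smallest possible rank of a nonzero $D$ is $\rho_0=2$ if $\e=-1$, and
$\rho_0=1$ if $\e=1$. In this section we assume that $m\gequ 2$ when
$\e=1$.

\begin{lemma}
\label{jacobian}
The differential of $F$ fails to be surjective at $(A,B,y)$ if and only
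if there is a subspace $M\subset\ker B\cap\ker y$ of dimension $\rho_0$
on which $A$ acts as a scalar. In this case its image is annihilated by
some $D$ of rank $\rho_0$.
\end{lemma}

\begin{proof}
Differentiating (\ref{cubic}) with respect to $A$, $y$ and $B$, we find
that $D$ annihilates the image of the differential exactly when
\begin{equation}
\label{crit}
BD=0,\qquad yD=0,\qquad (AD)^t=\e AD.
\end{equation}
Given $M$ as in the statement, any $D$ with image $M$ satisfies
(\ref{crit}).

Conversely, let $D\neq 0$ satisfy (\ref{crit}), and let $M'$ be its
image. Then $M'$ lies in $\ker B\cap\ker y$, and is stable under $A$
because $AD=DA^t$. Choose an eigenvalue $c$ of $A$ on $M'$. If $\e=1$, an
eigenvector spans the required subspace. If $\e=-1$, then $D$ and
$(A-c)D$ are both skew-symmetric, so both have even rank. The kernel of
$A-c$ on $M'$ therefore has even dimension, which is at least two.
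\end{proof}

\begin{prop}
\label{ci}
The scheme $Z_\ell$ is a reduced complete intersection of dimension
$\delta_\ell$. Its singular points are those described in Lemma
{\em \ref{jacobian}}. They have codimension at least $2m+5$ if $\e=-1$,
and at least $m-1$ if $\e=1$.
\end{prop}

\begin{proof}
We use induction on $\ell$. Let $\Sigma\subset Z_\ell$ be the locus where
the differential of $F$ is not surjective; it is empty if $\ell<\rho_0$.
A point of $\Sigma$, together with a subspace $M$ as in Lemma
\ref{jacobian}, induces a solution of (\ref{maineq}) on $\C^\ell/M$. The
point is recovered from $M$, the scalar, this solution, and the block of
$A$ which maps a complement of $M$ to $M$. Hence
\[
\dim\Sigma\lequ 2\rho_0(\ell-\rho_0)+1+\delta_{\ell-\rho_0}
=\delta_\ell-\bigl(\rho_0^2+\rho_0(m-\e)-1\bigr).
\]
The expression in parentheses equals $2m+5$ or $m-1$, and so is positive.
Every component of $Z_\ell$ has dimension at least $\delta_\ell$, so none
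is contained in $\Sigma$. Outside $\Sigma$ the scheme is smooth of
dimension $\delta_\ell$. It is therefore a generically reduced complete
intersection, hence reduced, and $\Sigma$ is its singular locus.
\end{proof}

\subsection{Minimal exponents}
\label{minexp}
For a nonzero function $h$ on a smooth variety which vanishes at $p$, the
minimal exponent $\ta_p(h)$ is the negative of the largest root of the
reduced local Bernstein--Sato polynomial. It is an analytic invariant, is
lower semicontinuous in $p$, and is infinite unless $p$ is a critical
point. Suppose that $Y$ is a complete intersection in a smooth variety
$P$, with equations $f_1,\ldots,f_r$, where $r\gequ 1$. Let $h=\sum
c_if_i$, a function on $P\times\C^r$. We require three facts.

\medskip
(a) For $p\in Y$, we have $\ta_p(Y)=\min_{c\neq 0}\ta_{(p,c)}(h)$ and
$\lct_p(P,Y)=\min\{\ta_p(Y),r\}$. See \cite{CDMO}.

\medskip
(b) For $p\in Y$, we have $\ta_{(p,0)}(h)=\lct_p(P,Y)$. Indeed, by
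\cite{M} the reduced Bernstein--Sato polynomial of $h$ is the
Bernstein--Sato polynomial of the ideal of $Y$, whose largest root is the
negative of the log canonical threshold \cite{BMS}.

\medskip
(c) A nondegenerate quadratic form in $a$ variables has minimal exponent
$a/2$. Adding such a form, in new variables, to a function increases its
minimal exponent by $a/2$. This is a case of the Thom--Sebastiani theorem
of \cite{Sa}.

\medskip
\noindent
The references give (a) and (b) for open subsets of $P$. The pointwise
versions follow from semicontinuity and the homogeneity of $h$ in $c$.

\begin{lemma}
\label{splitting}
Near a point at which $D$ has rank $\rho$, there are analytic coordinates
in which
\[
h_\ell=Q+h_{\ell-\rho}(A',B',y',D').
\]
Here $D'$ vanishes at the point, and $Q$ is a nondegenerate quadratic
form in
\[
a=2\rho(\ell-\rho)+\rho(\rho-\e)+\rho m
\]
of the remaining coordinates.
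\end{lemma}

\begin{proof}
The function $h_\ell$ is invariant under the action
\[
(A,B,y,D)\longmapsto(\gamma A\gamma^{-1},\ (\gamma^t)^{-1}B\gamma^{-1},\
y\gamma^{-1},\ \gamma D\gamma^t)
\]
of $GL_\ell$. We may assume that the upper left $\rho\times\rho$ block
$D_{11}$ of $D$ is invertible. The Schur complement
$D'=D_{22}-D_{21}D_{11}^{-1}D_{12}$ vanishes at the given point, and
$(D_{11},D_{12},D')$ are coordinates for $D$. Locally there is a matrix
$\gamma$, depending holomorphically on $D$, such that $\gamma
D\gamma^t=\mathrm{diag}(D_0,D')$ with $D_0$ constant and invertible.
Transform $(A,B,y)$ by $\gamma$, and write the result in blocks. Since
$B_{21}=-\e B_{12}^t$, we obtain
\begin{align*}
h_\ell={}&2\tr(B_{11}A_{11}D_0)
+2\tr\bigl(B_{12}(A_{21}D_0-D'A_{12}^t)\bigr)+\tr(D_0y_1^tJy_1)\\
&+h_{\ell-\rho}(A_{22},B_{22},y_2,D').
\end{align*}
Replace the coordinates $A_{21}$ by $A_{21}D_0-D'A_{12}^t$. The first two
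terms then pair the $\rho(\rho-\e)/2+\rho(\ell-\rho)$ independent entries
of $B_{11}$ and $B_{12}$ with as many other coordinates. The third term
is a nondegenerate quadratic form in the $\rho m$ entries of $y_1$.
\end{proof}

\begin{prop}
\label{exponent}
At every singular point $p$ of $Z_\ell$, we have
$\kappa_p(Z_\ell)=\rho_0(m/2-\e)$.
\end{prop}

\begin{proof}
We use induction on $\ell$. By (a), we must minimize the minimal exponent
of $h_\ell$ over its critical points $(p,D)$ with $D\neq 0$. Let $D$ have
rank $\rho$, and apply Lemma \ref{splitting}. Because the point is
critical, the variables of $Q$ vanish there, and $p'=(A',B',y')$ lies in
$Z_{\ell-\rho}$.

If $r_{\ell-\rho}=0$, then $h_{\ell-\rho}$ is identically zero. Otherwise
$\kappa_{p'}(Z_{\ell-\rho})\gequ 0$ by induction, since $m/2-\e\gequ 0$.
Properties (a) and (b) then give
$\ta_{(p',0)}(h_{\ell-\rho})=r_{\ell-\rho}$. In either case, (c) shows
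that
\[
\ta_{(p,D)}(h_\ell)=\frac{a}{2}+r_{\ell-\rho}
=r_\ell+\rho\Bigl(\frac{m}{2}-\e\Bigr),
\]
where we have used $r_\ell-r_{\ell-\rho}=\rho(\ell-\rho)+\rho(\rho+\e)/2$.
The right-hand side is smallest for $\rho=\rho_0$, and this rank occurs
by Lemma \ref{jacobian}.
\end{proof}

\noindent
{\bf Example.} For $\e=-1$, $m=0$ and $\ell=2$, equation (\ref{maineq})
reads
\[
(a_{11}-a_{22})b_{12}+a_{21}b_{22}-a_{12}b_{11}=0.
\]
This is a quadric of rank six, singular in codimension five. Its minimal
exponent is three, so $\kappa=2$.

\section{Isotropic lattices}
\label{lattices}

\subsection{Residues}
\label{residues}
Fix finitely many distinct complex numbers $c_x$, and set
\[
O=\prod_x\C[[z-c_x]],\qquad K=\prod_x\C((z-c_x)).
\]
For a local Artin $\C$-algebra $R$, write $O_R=O\otimes R$ and
$K_R=K\otimes R$. Elements of $O_R$ are called {\em regular}. Each $a\in
K_R$ is uniquely a sum $a_++a_-$, where $a_+$ is regular and $a_-$ is a
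rational function which vanishes at infinity and has poles only at the
$c_x$. Let $\Res a$ be the sum of the residues of $a\,dz$ at the points
$c_x$. Then
\begin{equation}
\label{rules}
\begin{gathered}
\Res(a_+b_+)=\Res(a_-b_-)=0,\\
(za)_-=za_--\Res a,\qquad (za)_+=za_++\Res a.
\end{gathered}
\end{equation}
Moreover, $a$ is regular if and only if $\Res(af)=0$ for all regular $f$.

Consider an $\e$-symmetric vector space $V_0=W\oplus V'\oplus W^*$. Here
$W$ and $W^*$ are dual isotropic subspaces of dimension $k$, and $V'$ is
orthogonal to both and has Gram matrix $J$. Let $T_R$ be a quotient
$O_R$-module of $W\otimes O_R$ which is free of rank $\ell$ over $R$. We
denote the quotient map by $f\mapsto\ov{f}$, its kernel by $\L$, and
multiplication by $z$ on $T_R$ by $A$.

An {\em isotropic graph} over $\L$ is a pair
$\phi\in\Hom(W,V')\otimes K_R$, $\psi\in\Hom(W,W^*)\otimes K_R$ such that
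$\phi f$ and $\psi f$ are regular for all $f\in\L$, and
\begin{equation}
\label{isotropy}
\la\psi f,g\ra+\la f,\psi g\ra+\la\phi f,\phi g\ra=0
\end{equation}
for all $f,g\in W\otimes O_R$. These conditions say that $\{f+\phi f+\psi
f\ |\ f\in\L\}$ is an isotropic submodule of $V_0\otimes O_R$. We define
the {\em residues} of the graph by
\begin{equation}
\label{resdef}
y(\ov{f})=\Res\phi f,\qquad
B(\ov{f},\ov{g})=-\Res\bigl(\la\psi f,g\ra+\la(\phi f)_-,(\phi g)_+\ra\bigr).
\end{equation}

\begin{lemma}
\label{reslemma}
These formulas define an $R$-linear map $y\colon T_R\to V'\otimes R$ and
a bilinear form $B$ on $T_R$, which satisfy
\begin{equation}
\label{formeq}
B(v,u)=-\e B(u,v),\qquad B(Au,v)-B(u,Av)=\la yu,yv\ra.
\end{equation}
In a basis of $T_R$, the triple $(A,B,y)$ is an $R$-point of $Z_\ell$.
\end{lemma}

\begin{proof}
Write $b(f,g)$ for the expression which defines $B$. By (\ref{rules}),
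the sum $b(f,g)+\e\,b(g,f)$ is minus the residue of the left-hand side of
(\ref{isotropy}), and so vanishes. Both formulas in (\ref{resdef}) give
zero when $f\in\L$. By symmetry, $b(f,g)=0$ when $g\in\L$ as well.
Finally, (\ref{rules}) gives
\[
b(zf,g)-b(f,zg)=\Res\bigl(\la\Res\phi f,(\phi g)_+\ra
+\la(\phi f)_-,\Res\phi g\ra\bigr)=\la\Res\phi f,\Res\phi g\ra.\qedhere
\]
\end{proof}

\subsection{Classification of graphs}
\label{classif}
Let $U$ be the unipotent radical of the stabilizer of $W^*$ in the
isometry group of $V_0$. An element of $U(O_R)$ is given by regular maps
$\alpha\colon W\to V'$ and $\beta\colon W\to W^*$ which satisfy
(\ref{isotropy}) in place of $\phi$ and $\psi$. Define
$\alpha^\dagger\colon V'\to W^*$ by $\la\alpha^\dagger v,g\ra=\la
v,\alpha g\ra$. The element acts on isotropic graphs over $\L$ by
\begin{equation}
\label{gauge}
(\phi,\psi)\longmapsto(\phi+\alpha,\ \psi+\beta-\alpha^\dagger\phi).
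\end{equation}
The map $\alpha$ is arbitrary, and
$\beta+\frac{1}{2}\alpha^\dagger\alpha$ is subject only to a constant
linear condition. Hence $U(O_{R'})\to U(O_R)$ is surjective whenever
$R'\to R$ is.

\begin{prop}
\label{bijection}
Taking residues gives a bijection from the set of $U(O_R)$-orbits of
isotropic graphs over $\L$ to the set of pairs $(B,y)$ which satisfy
{\em (\ref{formeq})}.
\end{prop}

\begin{proof}
The transformation (\ref{gauge}) preserves $y$. It changes
$B(\ov{f},\ov{g})$ by
\[
\Res\bigl(\la\phi f,\alpha g\ra-\la(\phi f)_-,\alpha g\ra\bigr)=0,
\]
so residues are constant on orbits.

Suppose two graphs have the same residues. Since they have the same $y$,
the difference of their maps $\phi$ is regular, and after applying
(\ref{gauge}) we may assume that these maps agree. Since they have the
same $B$, the difference of their maps $\psi$ is then regular too. By
(\ref{isotropy}), this difference defines an element of $U(O_R)$ with
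$\alpha=0$. Thus the graphs lie in one orbit.

It remains to construct a graph with given residues $(B,y)$. For $w\in
W$, put $\eta w=(z-A)^{-1}\ov{w}$, an element of $T_R\otimes_RK_R$.
Define $\phi$ and $\psi$ by
\[
\phi w=y(\eta w),\qquad\la\psi w,w'\ra=-B(\eta w,\ov{w'})
\qquad(w,w'\in W),
\]
extending all maps $K_R$-linearly. For $f\in W\otimes O_R$, the polar
part of $\eta f$ is $(z-A)^{-1}\ov{f}$. Therefore $\phi$ and $\psi$ are
regular on $\L$. Substituting $\ov{w}=(z-A)\eta w$ and using
(\ref{formeq}), we compute
\begin{align*}
\la\psi w,w'\ra+\la w,\psi w'\ra
&=-B(\eta w,\ov{w'})+B(\ov{w},\eta w')\\
&=B(\eta w,A\eta w')-B(A\eta w,\eta w')=-\la\phi w,\phi w'\ra.
\end{align*}
This proves (\ref{isotropy}). The first formula in (\ref{resdef}) returns
$y$. Since $(\phi w')_+=0$, the second returns a form $B_1$ with
$B_1(u,\ov{w'})=B(u,\ov{w'})$ for all $u\in T_R$ and $w'\in W$. Both
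forms satisfy (\ref{formeq}), and the elements $\ov{w'}$ generate $T_R$
under $A$. It follows that $B_1=B$.
\end{proof}

\begin{cor}
\label{lifting}
Let $R'\to R$ be a surjection of local Artin algebras. Suppose given an
isotropic graph over $R$, a basis of $T_R$, and a point $\zeta'\in
Z_\ell(R')$ which lifts the associated triple. Then the quotient, its
basis and the graph lift to $R'$, in such a way that the associated
triple is $\zeta'$.
\end{cor}

\begin{proof}
Write $\zeta'=(A',B',y')$. The matrix $\prod_x(A'-c_x)$ is nilpotent, so
$A'$ makes $T_{R'}=(R')^\ell$ into an $O_{R'}$-module. Lift the linear
map $W\to T_R$ to $T_{R'}$. By Nakayama's lemma we obtain a surjection
$W\otimes O_{R'}\to T_{R'}$. Proposition \ref{bijection} provides a graph
over its kernel with residues $(B',y')$. The reduction of this graph
differs from the given one by an element of $U(O_R)$. We correct it by a
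lift of that element to $U(O_{R'})$.
\end{proof}

\noindent
{\bf Remark.} The group $GL(W)(O_R)$ also acts by isometries. An element
$\gamma$ replaces $\L$ by $\gamma\L$, and $(\phi,\psi)$ by
$(\phi\gamma^{-1},(\gamma^t)^{-1}\psi\gamma^{-1})$. It is clear from
(\ref{resdef}) that the triple $(A,B,y)$ is unchanged, provided that the
basis of the quotient is transported by $\gamma$.

\section{Isotropic Quot schemes}
\label{isoquot}

\subsection{The residue morphism}
An $R$-point of $IQ$ is a chain of maps of vector bundles
$\E_1\to\cdots\to\E_s\to V_R$ on $C_R$, taken up to isomorphism. The
maps must be injective as maps of sheaves modulo the maximal ideal of
$R$, and the form must pull back to zero on $\E_s$.

Fix a point $E_\bullet$ of $IQ$. Choose a nonempty finite set $S\subset
C$ which contains the supports of all the sheaves $\ov{E}_i/E_i$. For
$x\in S$ choose a local parameter $t_x$ and a number $c_x$, with the
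$c_x$ distinct. Setting $z=c_x+t_x$ identifies $\prod_{x\in
S}\widehat{\cO}_{C,x}$ with the ring $O$ of \S \ref{residues}. Over $O$
we trivialize $\cM$, and choose an isometry of $V$ with $V_0\otimes O$
which takes $\ov{E}_s$ to $W\otimes O$. Fix a basis of the defect $T$,
and let $A_0$ be the matrix of $z$ in this basis.

Let $\E_\bullet$ be a deformation of $E_\bullet$ over $R$. The projection
of $\E_s\otimes O$ to $W\otimes O_R$ is injective modulo the maximal
ideal. It is therefore injective, and its cokernel $T_R$ is free of rank
$\ell$ over $R$. Thus $\E_s\otimes O$ is an isotropic graph over its
image.

Let $\mathrm{Def}(R)$ be the set of deformations of $E_\bullet$ together
with a basis of $T_R$ lifting the chosen basis of $T$. Forgetting the
basis makes $\mathrm{Def}$ a torsor under the formal group of $GL_\ell$
over the completion of $IQ$ at $E_\bullet$. On the other hand, Lemma
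\ref{reslemma} defines a morphism
\begin{equation}
\label{resmap}
\mathrm{Def}\longrightarrow\widehat{Z}_\ell
\end{equation}
to the completion of $Z_\ell$ at $(A_0,0,0)$.

\subsection{Formal smoothness}

\begin{proof}[Proof of Theorem \ref{modelthm}]
It suffices to show that (\ref{resmap}) is formally smooth when
$E_\bullet$ is free. Let $R'\to R$ be a surjection whose kernel $I$ is
annihilated by the maximal ideal. Suppose given an element $\E_\bullet$
of $\mathrm{Def}(R)$, and a lift $\zeta'\in Z_\ell(R')$ of its triple.

We first lift $\E_\bullet$ over $O$. Corollary \ref{lifting} gives a lift
of $\E_s\otimes O$ with triple $\zeta'$. The remaining maps in the chain
are maps of free modules, and we lift their matrices arbitrarily.

Over the affine curve $C^\circ=C\smallsetminus S$, the flag $\E_\bullet$
is a section of the bundle of isotropic flags in $V$. This bundle is
smooth over $C$, with vertical tangent bundle $\g/\p$ along
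$\ov{E}_\bullet$. Hence the section lifts to $R'$, and its lifts form a
torsor under $H^0(C^\circ,\g/\p)\otimes I$. Choose one of them.

Over $K$, our two lifts differ by an element of $(\g/\p)_K\otimes I$.
Since $H^1(C,\g/\p)=0$, we have
\[
(\g/\p)_K=H^0(C^\circ,\g/\p)+(\g/\p)_O.
\]
After changing the lift over $C^\circ$, we may assume that the difference
lies in $(\g/\p)_O\otimes I$. The Lie algebra of $U\rtimes GL(W)$,
tensored with $O$, surjects onto $(\g/\p)_O$, because the other blocks of
$\g$ annihilate $W$ and so lie in $\p$. We can therefore remove the
difference by applying to the lift over $O$ an element of $(U\rtimes
GL(W))(O_{R'})$ which is trivial modulo $I$. By Proposition
\ref{bijection} and the Remark in \S \ref{classif}, this does not change
the triple $\zeta'$.

The two lifts now agree over $K$. By formal gluing \cite{BL}, they define
an element of $\mathrm{Def}(R')$ which lifts $\E_\bullet$ and maps to
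$\zeta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singthm}]
By Theorem \ref{modelthm} and Artin approximation \cite{A}, the pointed
schemes $(IQ,E_\bullet)$ and $(Z_\ell,(A_0,0,0))$ have a common \'etale
neighborhood after each is multiplied by an affine space. These
operations preserve reducedness, the local complete intersection
property, the codimension of the singular locus, and $\kappa$. We may
thus apply Propositions \ref{ci} and \ref{exponent}.

By Lemma \ref{jacobian}, the point $(A_0,0,0)$ is singular exactly when
$A_0$ has an eigenspace of dimension at least $\rho_0$. The eigenspace
for $c_x$ has the same dimension as $T/t_xT$, and this is the drop in
rank of $E_s\to V$ at $x$. Finally, a local complete intersection which
is regular in codimension three is locally factorial \cite[XI.3.14]{G}.
\end{proof}

\section{Global consequences}
\label{global}

\subsection{Rational curves}
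\label{ratcurves}
In this subsection and the next, $C=\bP^1$ and $V=V_0\otimes\cO$. Let $X$
be the variety of isotropic flags of type $(k_1,\ldots,k_s)$ in $V_0$.
Let $HQ$ be the Quot scheme of all flags of subsheaves of $V$ with the
given ranks and degrees. It is smooth, projective and irreducible
\cite{CF}.

\begin{proof}[Proof of Corollary \ref{genuszero}]
The bundle $\g/\p$ is a quotient of a trivial bundle, so every point is
free. By Theorem \ref{singthm}, the scheme $IQ$ is a normal local
complete intersection with rational singularities.

We claim that it is connected. Given $E_\bullet$, choose a decomposition
$V_0=W\oplus V'\oplus W^*$ such that $E_s\to W\otimes\cO$ is injective.
Multiply the other two components of $E_s\to V$ by $t$ and $t^2$,
respectively, and let $t$ tend to zero. This joins $E_\bullet$ to a flag
of subsheaves of $W\otimes\cO$. For fixed $W$ such flags form an
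irreducible family, being the image under projection of an open subset of
$HQ$. The isotropic subspaces $W$ also form an irreducible family, and
the claim follows.

Thus $IQ$ is irreducible. The maps $\bP^1\to X$ of the given degree form
an open subset, which is nonempty because the degree is effective (see
\cite{FP}, \cite{KP}).
\end{proof}

\noindent
{\bf Remark.} Suppose that $V$ is orthogonal and $d_s\gequ 1$. Choose
$E_s\subset W\otimes\cO$ with defect supported at $d_s$ distinct points.
Then $A$ can be diagonalized near $A_0$. The off-diagonal entries of
(\ref{maineq}) determine $B$, and the diagonal entries say that each
column of $y$ is isotropic. The local model is therefore a product of
$d_s$ quadric cones in $\C^m$. This shows that $IQ$ is not normal for
$m=2$, and not reduced for $m=1$. For $m=0$ and $s=1$, the subsheaves of
constant subbundles form a family of dimension $\dim X+kd_1$, which
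exceeds the expected dimension $\dim X+(k-1)d_1$.

\subsection{Quantum $K$-theory}
\label{qk}
Keep the hypotheses of Corollary \ref{genuszero}. Let
$GX=\ov{M}_{0,0}(\bP^1\times X,(1,d))$ be the graph space, where
$d=(d_1,\ldots,d_s)$. Both $HQ$ and $GX$ map to
\[
\Pi=\prod_{i=1}^s\bP\bigl(\textstyle\bigwedge^{k_i}V_0\otimes
H^0(\bP^1,\cO(d_i))\bigr),
\]
by morphisms which agree on the space of maps to $X$ (see \cite{GL}). The
equivariant Euler characteristics on $GX$ of line bundles from $\Pi$ are
the quantities which Givental and Lee express in terms of the
$K$-theoretic $J$-function.

Let $\cR$ be the direct image on $HQ$ of $\bigwedge^2\E_s^*$ in the
symplectic case, and of $\Sym^2\E_s^*$ in the orthogonal case. It is a
vector bundle, since each $E_s^*$ is a sum of line bundles of nonnegative
degree. The form on $V_0$ gives a section of $\cR$ with zero scheme $IQ$.

\begin{prop}
\label{koszul}
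For every line bundle $L$ on $\Pi$ and every $j$, we have
$H^j(GX,L)\simeq H^j(IQ,L)$. Moreover,
\[
\chi(GX,L)=\sum_{j\gequ 0}(-1)^j\,
\chi\bigl(HQ,\ L\otimes\textstyle\bigwedge^j\cR^*\bigr).
\]
Both statements are equivariant for the isometry group of $V_0$ and for
$SL_2$ acting on $\bP^1$.
\end{prop}

\begin{proof}
The graph space is irreducible and projective, with finite quotient
singularities \cite{FP}, \cite{KP}. By Corollary \ref{genuszero}, the
varieties $GX$ and $IQ$ are birational over $\Pi$, and both have rational
singularities. Their cohomology groups with coefficients in $L$ thus
agree with those of a common equivariant resolution.

The section of $\cR$ is transverse to zero at each map $f\colon\bP^1\to
X$, because $H^1(f^*T_X)=0$. As $IQ$ is irreducible, its codimension in
$HQ$ equals the rank of $\cR$. The Koszul complex of the section is
therefore a resolution of $\cO_{IQ}$.
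\end{proof}

\subsection{Curves of any genus}

\begin{proof}[Proof of Corollary \ref{anygenus}]
Let $V$ have rank $2n$ and $C$ have genus $g$. The expected dimension is
\[
v(d)=(n+1)d+\tbinom{n+1}{2}(\deg\cM+1-g).
\]
A free Lagrangian subbundle of degree $-(d-\ell)$ moves in a family of
dimension $v(d-\ell)$, and its subsheaves of colength $\ell$ form a
family of dimension $n\ell$. The free points of $LQ_d(V)$ therefore have
dimension at most $v(d)$.

We claim that the remaining points have dimension at most $nd+O(1)$,
where the constant is uniform as $V$ varies in a bounded family. Since
$d$ is bounded below on such a family, the claim implies that $\dim
LQ_d(V)\lequ(n+1)d+O(1)$. We prove both bounds by induction on $n$; the
case $n=0$ is trivial.

If $E$ is not free, Serre duality gives a nonzero section $\theta$ of
$\g\otimes\omega_C$ which annihilates $\p$ under the trace pairing. As a
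map $V\otimes\omega_C^{-1}\to V$, it has image in $\ov{E}$. Let
$G\subset\ov{E}$ be the saturation of this image, of rank $\rho\gequ 1$.
The pairs $(V,\theta)$ form a bounded family, independent of $d$, and so
do the bundles $G$ and $G^\perp/G$. It is enough to bound the dimension
with $G$ fixed.

Let $a$ be the colength of $E\cap G$ in $G$; this subsheaf depends on
$\rho a$ parameters. The image $E'$ of $E$ in $G^\perp/G$ is a Lagrangian
subsheaf of degree $-(d-a)+O(1)$. By induction it depends on at most
$(n-\rho+1)(d-a)+O(1)$ parameters, and $d-a$ is bounded below. Given
$E\cap G$ and $E'$, the possible sheaves $E$, if any, form a torsor under
$\Hom(E',G/(E\cap G))$, which has dimension $(n-\rho)a$. The total is at
most
\[
na+(n-\rho+1)(d-a)+O(1)\lequ nd+O(1),
\]
which proves the claim.

For large $d$ we conclude that $\dim LQ_d(V)\lequ v(d)$, and that the
points which are not free have dimension at most $v(d)-5$. By \cite{Si},
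the scheme $LQ_d(V)$ has a perfect obstruction theory of virtual
dimension $v(d)$. It is therefore a local complete intersection of pure
dimension $v(d)$. Theorem \ref{singthm} now shows that its singular locus
has codimension at least five, and local factoriality follows from
\cite[XI.3.14]{G}.
\end{proof}

\end{document}
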